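\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\divergence}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\ind}{\mathop{\mathrm{ind}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\av}{\mathrm{av}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Periodic conductors as open waveguides}
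\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell operator is investigated outside a perfect conductor
of arbitrary shape which is periodic in one direction
and bounded in the other two.
First, it is shown that, unless the conductor is a cylinder,
at least $n+2$ guided modes exist below the light line
for every non-zero quasimomentum,
where $n$ is the number of unbounded components of the conductor.
Second, the number of modes is proved to be exactly $n+2$ for long waves,
and the leading asymptotics of all the dispersion curves are determined.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A wave can travel along a structure without being enclosed by it.
Mathematically, such a guided wave is an eigenfunction
of an operator on a non-compact domain,
with the eigenvalue lying below the continuum of radiating waves.
The first questions about an open waveguide are therefore
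whether such eigenvalues exist, how many there are,
and which of them survive at arbitrarily low frequencies.
The last ones are said to have no \emph{cut-off}.

We answer these questions for a classical family of open waveguides:
periodic arrangements of metal along a line in vacuum.
It comprises corrugated wires, helices, Yagi--Uda arrays
and chains of conducting particles.

\subsubsection*{Uniform wires do not guide slow waves}
Outside a perfectly conducting cylinder,
the Maxwell system separates into scalar Dirichlet and Neumann problems
and transverse electromagnetic (TEM) waves.
None of the solutions has a phase velocity below the speed of light.

\subsubsection*{Corrugation slows waves down}
Engineers have long known that a periodic modulation changes the picture.
We refer to Goubau~\cite{Goubau} for wires with a modified surface,
to~\cite{Sensiper} for helices, to~\cite{EP} for Yagi--Uda arrays
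and to~\cite{Maier} for a revival in plasmonics.
Chains of penetrable spheres are treated by dipole approximations
and truncated multipole expansions in~\cite{SY,LZT}.
These works concern particular shapes and rest on approximate models,
computations or measurements.

Existence theorems are available for scalar equations,
which cover gratings invariant in one direction \cite{BS,LM}
and periodic pillars~\cite{Tu}.
For the full Maxwell system, the theorems that we know concern dielectrics:
uniform fibres~\cite{BB},
periodic guides obtained by raising the refractive index~\cite{LAJ}
and line defects in photonic crystals~\cite{KO}.
A perfect conductor is not a perturbation of one sign,
because its electric polarisation favours binding,
while the expulsion of the magnetic field opposes it.
To our knowledge, neither the existence of guided modes
nor the number of those without cut-off
has been established for periodic conductors of general shape.

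\subsection{The electromagnetic setting}
We write $x=(x',x_3) \in \R^2\times\R$, $r:=|x'|$ and $e:=(0,0,1)$.
Let $\Omega\subset\R^3$ be an open set with $\Omega+e=\Omega$,
and let $M:=\Omega/\Z e$ be its periodicity cell,
a subset of $\R^2\times\T$ with $\T:=\R/\Z$.
The norm and inner product of $L^2(M)$ are denoted by
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$,
the latter being antilinear in the first argument.
We look for electric fields, square-integrable over one period, such that
\begin{equation}\label{Maxwell}
  \curl\curl E=\omega^2E \quad\mbox{in } \Omega \,,
  \qquad
  E(x+e)=\mathrm{e}^{ik}E(x) \,,
\end{equation}
and the tangential part of~$E$ vanishes on~$\partial\Omega$.
Here $\omega>0$ is the frequency and $k$~is the quasimomentum.
By complex conjugation, all non-zero quasimomenta
are represented by $k\in(0,\pi]$, which we always assume.

The boundary condition means that $E \in H_0(\curl)$,
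i.e., the extension of~$E$ by zero has a square-integrable curl.
Let~$\cT_k$ be the orthogonal complement,
in the space of $k$-quasiperiodic square-integrable fields,
of the curl-free elements of $H_0(\curl)$.
The \emph{Maxwell operator}~$A_k$ is the self-adjoint operator in~$\cT_k$
associated with the form $\|\curl E\|^2$ on $\cT_k\cap H_0(\curl)$.
It is injective, and its eigenfunctions are the solutions of~\eqref{Maxwell}.

A \emph{guided mode} is an eigenfunction with $\omega<k$.
We denote by $N(k)$ the rank of the spectral projection
of~$A_k$ for the interval $[0,k^2)$.

\subsection{The geometric framework}
The \emph{conductor} is a non-empty closed set $\Sigma\subset\R^3$ such that
$$
  \Sigma+e=\Sigma
  \qquad\mbox{and}\qquad
  \Sigma\subset\{r<R\}
$$
for some $R>0$.
We assume throughout that $\Omega:=\R^3\setminus\Sigma$ is connected
and Lipschitz, i.e., locally the epigraph of a Lipschitz function.
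Then~$\Sigma$ is the closure of its interior
and has finitely many components up to translations by~$\Z e$.
Each unbounded component is invariant under translation by a multiple of~$e$.
Enlarging the period and rescaling,
we may and do assume that it is invariant under translation by~$e$ itself.
We set
$$
\begin{aligned}
  n &:= \mbox{the number of unbounded components (\emph{wires})} \,,\\
  \ell &:= \mbox{the number of bounded components per period} \,,
\end{aligned}
$$
and $m:=n+\ell\geq1$.
We call~$\Sigma$ \emph{cylindrical} if $\Sigma+te=\Sigma$ for all $t\in\R$,
and \emph{corrugated} otherwise.
No symmetry or smallness is required.

The long-wave behaviour is described by electrostatics.
Let~$\cH$ be the space of fields $h=\nabla\varphi$
which are periodic and bounded for $r\geq R$,
where $\varphi\in H^1_\mathrm{loc}(\R^3)$ is harmonic in~$\Omega$
and constant on each component of~$\Sigma$.
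Separation of variables gives
\begin{equation}\label{expansion}
  \varphi(x)=a\cdot x+\nu\log r+\mathrm{const}+O(r^{-1})
  \qquad\mbox{as}\qquad r\to\infty \,,
\end{equation}
with $a=a(h)\in\C^3$ and $\nu=\nu(h)\in\C$.
The square-integrable elements of~$\cH$ are those with $a=0$ and $\nu=0$.
They form a space of dimension $m-1$ (see Lemma~\ref{Lem.static}).
If $n\geq1$, then necessarily $a_3=0$.
We put
$$
  \cR:=\cH \quad\mbox{if } n\geq1 \,,
  \qquad
  \cR:=\{h\in\cH : a_3=\nu=0\} \quad\mbox{if } n=0 \,,
$$
and define, for $h\in\cR$,
\begin{equation}\label{G}
  G[h]:=\inf\left\{
  \int_M\big(|e\times h-B|^2+|h_3|^2\big)\,dx \ : \
  \curl B=0 \mbox{ in } M \right\} .
\end{equation}
This quantity measures how far the pair $(h,e\times h)$ is
from being the electric and magnetic field of a TEM wave.
For corrugated conductors, $G$~is a positive definite quadratic form
(see Lemma~\ref{Lem.G}).

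\subsection{The main results}
The conductor has no influence on the essential spectrum.
This fact is standard, and we include the short proof.
\begin{thm}[essential spectrum]\label{Thm.ess}
One has $\sigma_\mathrm{ess}(A_k)=[k^2,\infty)$.
\end{thm}
\noindent
Hence $N(k)$ is the number of guided modes, counted with multiplicity.
Our principal result says that any corrugation produces them.

\begin{thm}[existence]\label{Thm.exist}
If~$\Sigma$ is cylindrical, then $N(k)=0$ for every $k\in(0,\pi]$.
If~$\Sigma$ is corrugated, then $N$~is non-decreasing on $(0,\pi]$ and
$$
  N(k)\geq n+2 \qquad\mbox{for every } k\in(0,\pi] \,.
$$
\end{thm}

The lower bound is optimal for each individual conductor.
\begin{thm}[exact count]\label{Thm.count}
If~$\Sigma$ is corrugated, then there is $k_0>0$ such that
$N(k)=n+2$ for every $k\in(0,k_0]$.
\end{thm}

The number of modes without cut-off is thus a topological quantity.
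\begin{cor}
A periodic chain of bounded conductors has exactly two guided modes
without cut-off.
A connected corrugated conductor, for instance a helical wire,
has exactly three.
\end{cor}

Finally, we determine how strongly these modes are bound.
Let $\omega_1\leq\omega_2\leq\dots$ be their frequencies
and let $\kappa_j:=(k^2-\omega_j^2)^{1/2}$
be the transverse decay constants.
Three sets of positive numbers are derived from~$G$:
\begin{itemize}
\item
$\beta_1\geq\dots\geq\beta_{m-1}$ are the eigenvalues of~$G$
with respect to $\|\cdot\|^2$ on the square-integrable elements of~$\cH$;
\item
$g:=\min\{G[h] : h\in\cH,\ a(h)=0,\ \nu(h)=1\}$, defined if $n\geq1$;
\item
$\gamma_1\geq\gamma_2$ are the eigenvalues of the quadratic form
$$
  \C^2\ni a'\mapsto\min\{G[h] : h\in\cR,\ a(h)=(a',0)\} \,.
$$
\end{itemize}

\begin{thm}[dispersion]\label{Thm.asy}
Let~$\Sigma$ be corrugated. Then, as $k\to0$,
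\begin{align}
  \kappa_j^2 &\sim \beta_{\ell+j}\,k^2
  && \mbox{for } 1\leq j\leq n-1 \,, \label{asy1}\\
  \kappa_n^2 &\sim \frac{g}{2\pi}\,\frac{k^2}{\log(1/k)}
  && \mbox{if } n\geq1 \,, \label{asy2}\\
  \log\frac{1}{\kappa_{n+j}} &\sim \frac{2\pi}{\gamma_j\,k^2}
  && \mbox{for } j=1,2 \,. \label{asy3}
\end{align}
\end{thm}

The modes~\eqref{asy1} are those of a transmission line with $n$~wires.
The mode~\eqref{asy2} is the surface wave described in~\cite{Goubau}
for circular wires.
The two modes~\eqref{asy3} are the two polarisations of a grazing plane wave.
They are captured with an exponentially small binding energy,
like a particle in a shallow two-dimensional well~\cite{Simon}.

The proofs start from the observation that $\mathrm{e}^{ikx_3}h$,
with $h\in\cH$, has exactly the threshold energy density
once the divergence is added to the quadratic form.
Multiplying a zero mode by a phase is a device
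familiar from Dirac operators~\cite{VW}.
We then move below the threshold by the variational argument
of Goldstone and Jaffe~\cite{GJ} (see also \cite{DE,DEK}),
applied to a whole space of fields at once,
and subtract the eigenvalues that do not belong to~$A_k$.

\subsection{Possible extensions}
Infinitely thin screens are excluded by the Lipschitz hypothesis,
and the statements would need to be modified for them.
Indeed, a flat screen parallel to the axis
does not disturb the grazing wave polarised normally to it,
even if its edge is corrugated.

The lower bound of Theorem~\ref{Thm.exist} persists
in the presence of dielectrics (see Remark~\ref{Rem.dielectric}),
but we do not prove the exact count in that case.
It would also be interesting to estimate~$k_0$ in geometric terms.

\subsection{The organisation}
In Section~\ref{prel} we reduce the problem to a family of forms
depending linearly on~$k$ and study its limit at $k=0$.
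Cylindrical conductors are treated in Section~\ref{Sec.cyl}
and the essential spectrum in Section~\ref{Sec.ess}.
The proof of Theorem~\ref{Thm.exist} is completed in Section~\ref{Sec.corr}.
Theorems~\ref{Thm.count} and~\ref{Thm.asy}
are proved in Section~\ref{Sec.long}.

\section{Preliminaries}\label{prel}
For a quadratic form $S[\cdot]$,
we write $S(\cdot,\cdot)$ for the associated Hermitian form
and $\ind S$ for the supremum of the dimensions of subspaces
on which~$S$ is negative definite.

Let~$\cV$ be the space of periodic fields $F\in H_0(\curl)$
with $\divergence F\in L^2(M)$. On~$\cV$ we define
$$
\begin{aligned}
  q[F]&:=\|\curl F\|^2+\|\divergence F\|^2 \,,\\
  b[F]&:=2\Re\big(\langle\curl F,\,i\,e\times F\rangle
  +\langle\divergence F,\,iF_3\rangle\big) \,,
\end{aligned}
$$
and $Q_k:=q+k\,b$.
Since $|e\times F|^2+|F_3|^2=|F|^2$,
the field $E=\mathrm{e}^{ikx_3}F$ satisfies
\begin{equation}\label{key}
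  \|\curl E\|^2+\|\divergence E\|^2-k^2\|E\|^2=Q_k[F] \,.
\end{equation}
This identity holds for every real~$k$.

\begin{lem}\label{Lem.Hodge}
Let $0\leq\kappa<k\leq\pi$, and let $N(k,\kappa)$ be the rank
of the spectral projection of~$A_k$ for $[0,k^2-\kappa^2)$. Then
$$
  \ind\big(Q_k+\kappa^2\|\cdot\|^2\big)=\ell+N(k,\kappa) \,.
$$
\end{lem}
\begin{proof}
The Fourier transform of a $k$-quasiperiodic function on~$\R^3$
is supported in $\{\xi_3\in k+2\pi\Z\}$, where $|\xi|\geq k$. Hence
\begin{equation}\label{free}
  \|\nabla u\|\geq k\,\|u\|
\end{equation}
for $k$-quasiperiodic $u\in H^1_0$,
and $\nabla H^1_0$ is a closed subspace.
For the same reason, a curl-free element of $H_0(\curl)$, extended by zero,
is the gradient of a unique $k$-quasiperiodic $H^1$~function on~$\R^3$.
This function is constant on each component of~$\Sigma$.
On a wire the constant is zero, because $\mathrm{e}^{ik}\not=1$.
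On the $\ell$~bounded components the constants are arbitrary.
Therefore the $k$-quasiperiodic square-integrable fields
decompose orthogonally as
$$
  \nabla H^1_0\oplus\mathscr{K}\oplus\cT_k \,,
  \qquad \dim\mathscr{K}=\ell \,.
$$
The first two summands consist of curl-free elements of $H_0(\curl)$,
and the last two consist of divergence-free fields.
Thus the form
$\|\curl E\|^2+\|\divergence E\|^2-(k^2-\kappa^2)\|E\|^2$
splits into a direct sum.

On the first summand it is non-negative, since
$\|\nabla u\|^2\leq\|u\|\,\|\Delta u\|$ and~\eqref{free}
give $\|\Delta u\|\geq k\|\nabla u\|$.
On~$\mathscr{K}$ it is negative definite.
On~$\cT_k$ its index is $N(k,\kappa)$.
It remains to use~\eqref{key}.
\end{proof}

The static fields are in general not square-integrable,
so we enlarge~$\cV$.
Put $M_R:=M\cap\{r<R\}$ and choose $R_0<R$ with $\Sigma\subset\{r<R_0\}$.
Fix a smooth function $\eta=\eta(r)\in[0,1]$ which vanishes for $r\leq R_0$
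and equals~$1$ in a neighbourhood of $\{r\geq R\}$.
Let~$\cW$ be the space of fields~$F$ such that
$\chi F\in\cV$ for every $\chi\in C_0^\infty(\R^2)$
and $\nabla(\eta F)\in L^2$, equipped with
$$
  \|F\|_\cW^2:=q[F]+\int_{M_R}|F|^2\,dx \,.
$$
For large~$\rho$ we use the logarithmic cut-off
$$
  \chi_\rho:=
  \begin{cases}
    1 & \mbox{if } r\leq\rho \,,\\
    \log(\rho^2/r)/\log\rho & \mbox{if } \rho<r<\rho^2 \,,\\
    0 & \mbox{if } r\geq\rho^2 \,.
  \end{cases}
$$
If $U\in H^1$ is supported in $\{r\geq R_0\}$ or in a compact subset of~$M$,
then Plancherel's theorem on $\R^2\times\T$
and the locality of the forms give
\begin{equation}\label{interior}
  q(U,F)=\langle\nabla U,\nabla F\rangle \,,
  \qquad
  b(U,F)=2\,\langle U,-i\partial_3F\rangle
\end{equation}
for every $F\in\cV$.
Plancherel's theorem also shows that $\cV\subset\cW$.

\begin{lem}\label{Lem.space}
The space~$\cW$ is a Hilbert space,
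and $\|\nabla(\eta F)\|\leq C\|F\|_\cW$.
One has $\chi_\rho F\to F$ in~$\cW$ as $\rho\to\infty$.
The restriction $\cW\to L^2(M_R)$ is compact,
and $b$~extends to a bounded form on~$\cW$.
\end{lem}
\begin{proof}
Let $F\in\cW$ and $U:=\eta F$.
The one-dimensional Hardy inequality in the variable $\log(r/R_0)$ yields
$$
  \int\frac{|U|^2}{r^2\log^2(r/R_0)}\,dx\leq4\,\|\nabla U\|^2 \,.
$$
Since $|\nabla\chi_\rho|\leq2/(r\log r)$ and $\nabla\chi_\rho=0$ for $r<\rho$,
it follows that $\nabla(\chi_\rho U)\to\nabla U$ in~$L^2$.
This gives $\chi_\rho F\to F$.
Together with~\eqref{interior}, it also gives
$\|\nabla U\|^2=q[U]\leq C\|F\|_\cW^2$,
and completeness follows.

Compactness follows by a partition of unity from Weber's theorem~\cite{Weber}:
on a bounded Lipschitz domain, the fields in $H_0(\curl)$
with square-integrable divergence are compactly embedded in~$L^2$.

Finally, let $F\in\cV$ and expand $b[(1-\eta)F+U]$.
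The terms containing $(1-\eta)F$ are integrals over~$M_R$,
bounded by $C\|F\|_\cW^2$.
By~\eqref{interior} and Fourier series in~$x_3$,
the remaining term obeys $|b[U]|\leq\pi^{-1}\|\partial_3U\|^2$.
\end{proof}

Next we identify the kernel of~$q$.
Choose components $\Sigma_1,\dots,\Sigma_m$ representing all the others
up to translation, and let~$c_j$ be the value of~$\varphi$ on~$\Sigma_j$.

\begin{lem}\label{Lem.static}
One has $\cH=\{h\in\cW : q[h]=0\}$.
An element of~$\cH$ is uniquely determined by~$a$, by~$\nu$
and by $(c_1,\dots,c_m)$ modulo a common constant.
These data are arbitrary, except that $a_3=0$ if $n\geq1$.
Moreover,
\begin{equation}\label{bH}
  b[h]=4\pi\Im(\bar\nu\,a_3) \qquad\mbox{for } h\in\cH \,.
\end{equation}
\end{lem}
\begin{proof}
Let $h\in\cW$ and $q[h]=0$.
The extension of~$h$ by zero is curl-free in~$\R^3$.
Hence $h=\nabla\varphi$, where~$\varphi$ is harmonic in~$\Omega$
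and constant on the components of~$\Sigma$.
For $r\geq R$, the Cartesian components of~$h$ are periodic harmonic functions
with finite Dirichlet integral,
so they are bounded by separation of variables.
Thus $h\in\cH$.

Conversely, let $h\in\cH$.
Then $\varphi(x+e)-\varphi(x)$ is a constant~$a_3$,
which vanishes if there is a wire.
For $r\geq R$, the function $\varphi-a_3x_3$ is periodic, harmonic
and of at most linear growth.
Separation of variables gives~\eqref{expansion},
which may be differentiated,
and shows that $h_3-a_3$ decays exponentially.
In particular, $\nabla h=O(r^{-2})$, so $h\in\cW$ and $q[h]=0$.

By the Riesz theorem, for every $f\in C_0^\infty(M)$ the problem
\begin{equation}\label{Poisson}
  \Delta u=f \quad\mbox{in } M \,, \qquad
  u=0 \quad\mbox{on } \Sigma \,, \qquad
  \nabla u\in L^2(M)
\end{equation}
has a solution.
It is unique, as one sees by testing with $\chi_\rho u$,
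and it satisfies $\nabla u=O(r^{-2})$.
Given admissible data, choose a smooth~$\varphi_0$
such that $\varphi_0-a_3x_3$ is periodic,
$\varphi_0=c_j$ near~$\Sigma_j$,
and $\varphi_0=a\cdot x+\nu\log r$ for $r\geq R$.
A potential has these data if and only if it equals $\varphi_0+u$,
where~$u$ solves~\eqref{Poisson} with $f=-\Delta\varphi_0$.

It remains to compute~$b$.
We have $\curl(\chi_\rho h)=\nabla\chi_\rho\times h$,
$\divergence(\chi_\rho h)=\nabla\chi_\rho\cdot h$ and
$(\nabla\chi_\rho\times\bar h)\cdot(e\times h)
=-(\nabla\chi_\rho\cdot h)\,\bar h_3$.
Therefore
$$
  b[\chi_\rho h]
  =-2\Im\int_M\big(\nabla(\chi_\rho^2)\cdot\bar h\big)\,h_3\,dx \,.
$$
As $\rho\to\infty$, we may replace~$h_3$ by~$a_3$.
The flux of~$h$ through every cylinder $\{r=\mathrm{const}\geq R\}$
is $2\pi\nu$, so
$\int_M\nabla(\chi_\rho^2)\cdot\bar h\,dx=-2\pi\bar\nu$.
This proves~\eqref{bH}.
\end{proof}

Two consequences of~\eqref{bH} will be used.
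First, $\cR$~is the kernel of the Hermitian form~$b$ restricted to~$\cH$.
Second, $Q_k$~vanishes identically on
\begin{equation}\label{H0}
  \cH_0:=\{h\in\cH : a_3=0\} \,,
  \qquad \dim\cH_0=m+2 \,.
\end{equation}
Away from~$\cH$, the form~$q$ satisfies a Hardy-type inequality.

\begin{lem}\label{Lem.Hardy}
There is $c>0$ such that $q[w]\geq c\,\|w\|_\cW^2$
for every~$w$ orthogonal to~$\cH$ in~$\cW$.
\end{lem}
\begin{proof}
Otherwise there are $w_j\perp\cH$ with $\|w_j\|_\cW=1$ and $q[w_j]\to0$.
Every weak limit point~$w$ satisfies $q[w]=0$ and $w\perp\cH$, so $w=0$.
By compactness, $w_j\to0$ in $L^2(M_R)$.
Hence $\|w_j\|_\cW\to0$, a contradiction.
\end{proof}

\section{Cylindrical conductors}\label{Sec.cyl}
The first assertion of Theorem~\ref{Thm.exist} is classical.
In the present notation it is proved as follows.

\begin{Prop}\label{Prop.cyl}
If~$\Sigma$ is cylindrical, then $N(k)=0$ for every $k\in(0,\pi]$.
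\end{Prop}
\begin{proof}
Let $F\in\cV$ be independent of~$x_3$.
The horizontal part of $\curl F$ is $-e\times\nabla F_3$,
so $F_3\in H^1_0(M)$. Integrating by parts,
$$
  \langle\curl F,\,i\,e\times F\rangle+\langle\divergence F,\,iF_3\rangle
  =-i\,\langle\nabla F_3,F\rangle-i\,\langle F,\nabla F_3\rangle \,.
$$
This number is purely imaginary, so $b[F]=0$.
Applying~\eqref{key} with $\tau\in k+2\pi\Z$ in place of~$k$,
we see that $E=\mathrm{e}^{i\tau x_3}F$ satisfies
$$
  \|\curl E\|^2+\|\divergence E\|^2\geq\tau^2\|E\|^2\geq k^2\|E\|^2 \,.
$$
By translation invariance, the Fourier components of a general field
are orthogonal for both sides of this inequality.
Hence $Q_k\geq0$, and Lemma~\ref{Lem.Hodge} applies.
\end{proof}

\section{The essential spectrum}\label{Sec.ess}
\begin{proof}[Proof of Theorem~\ref{Thm.ess}]
Let $\lambda\in\sigma_\mathrm{ess}(A_k)$,
and let $(E_j)$ be a normalised, weakly null Weyl sequence.
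Then $\divergence E_j=0$ and $\|\curl E_j\|^2\to\lambda$.
By the compactness in Lemma~\ref{Lem.space}, $E_j\to0$ in $L^2(M_R)$.
Using~\eqref{free}, we obtain
$$
\begin{aligned}
  k^2+o(1)=k^2\|\eta E_j\|^2
  &\leq\|\nabla(\eta E_j)\|^2\\
  &=\|\curl(\eta E_j)\|^2+\|\divergence(\eta E_j)\|^2
  \leq\lambda+o(1) \,.
\end{aligned}
$$

Conversely, let $\lambda=|\xi|^2$ with $\xi=(s,0,k)$ and $s\geq0$.
Take a non-zero $\psi\in C_0^\infty(\R^2\setminus\{0\})$ and set
$$
  E_j:=\curl\big(j^{-1}\psi(x'/j)\,\mathrm{e}^{i\xi\cdot x}\,(0,1,0)\big) \,.
$$
For large~$j$, these fields belong to the domain of~$A_k$.
They tend weakly to zero, their norms have a positive limit,
and $(A_k-\lambda)E_j=(-\Delta-\lambda)E_j\to0$.
\end{proof}

\section{Corrugated conductors}\label{Sec.corr}
The geometric hypothesis enters only through the following lemma.

\begin{lem}\label{Lem.rigid}
Let~$\Sigma$ be corrugated and $h\in\cH_0\setminus\{0\}$.
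Then $\partial_3h$ does not vanish identically
on any non-empty open subset of~$\Omega$.
\end{lem}
\begin{proof}
Suppose that it does.
By analyticity, $\nabla h_3=\partial_3h=0$ throughout~$\Omega$.
Hence $\partial_3\varphi=h_3=a_3=0$.

Since~$\Sigma$ is corrugated,
some line parallel to~$e$ meets both~$\Omega$ and~$\Sigma$.
As~$\Omega$ is open and~$\Sigma$ is the closure of its interior,
there are a ball $\mathcal{B}\subset\Omega$ and $t\in\R$
with $\mathcal{B}+te\subset\Sigma$.
For $x\in\mathcal{B}$, follow the segment from~$x$ to $x+te$
until it first meets~$\Sigma$.
The potential is constant along this piece.
It is also continuous up to~$\partial\Omega$,
being harmonic with locally constant values on a Lipschitz boundary.
Since it is periodic, we get $\varphi(x)\in\{c_1,\dots,c_m\}$.
Thus~$\varphi$ is constant in~$\mathcal{B}$, and $h=0$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.exist}]
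In view of Proposition~\ref{Prop.cyl}, let~$\Sigma$ be corrugated.
By Lemma~\ref{Lem.Hodge}, $N(k)=\ind Q_k-\ell$,
where the index is taken on~$\cV$.
If $Q_k[F]<0$, then $b[F]<0$, so $Q_{k'}[F]<0$ for all $k'>k$.
This proves the monotonicity.

For the lower bound we perturb the space~$\cH_0$, on which $Q_k$ vanishes.
Fix a non-negative, non-zero $\zeta\in C_0^\infty(M)$
and put $w_h:=i\zeta\,\partial_3h$ for $h\in\cH_0$.
Then $q(w_h,h)=0$, while~\eqref{interior} gives
\begin{equation}\label{variation}
  b(w_h,h)=-2\int_M\zeta\,|\partial_3h|^2\,dx \,.
\end{equation}
Consequently,
$$
  Q_k[h+\eps w_h]
  =-4k\eps\int_M\zeta\,|\partial_3h|^2\,dx+\eps^2\,Q_k[w_h] \,.
$$
By Lemma~\ref{Lem.rigid}, the integral is a positive definite form
on the finite-dimensional space~$\cH_0$.
We fix $\eps>0$ so small that the right-hand side
is negative definite in~$h$.

By Lemma~\ref{Lem.space}, the form $h\mapsto Q_k[\chi_\rho h+\eps w_h]$
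is then negative definite on~$\cH_0$ for large~$\rho$ as well.
In particular, the linear map $h\mapsto\chi_\rho h+\eps w_h\in\cV$
is injective.
Recalling~\eqref{H0}, we conclude that $\ind Q_k\geq m+2$,
that is, $N(k)\geq n+2$.
\end{proof}

\begin{rem}\label{Rem.dielectric}
Suppose that a corrugated conductor is surrounded by a periodic medium
with bounded permittivity $\epsilon\geq1$ and permeability $\mu\geq1$,
both equal to~$1$ for large~$r$.
The proof of Theorem~\ref{Thm.ess} still applies,
because Weber's theorem also holds with $\divergence(\epsilon E)$
in place of $\divergence E$.
The min-max values of the operator are those of the quotient
$$
  \int_M\mu^{-1}|\curl E|^2\,dx \ \Big/ \
  \inf_{E_0}\int_M\epsilon\,|E-E_0|^2\,dx
$$
on $H_0(\curl)$ modulo its curl-free elements~$E_0$.
This quotient does not exceed the one in vacuum,
so there are again at least $n+2$ guided modes.
\end{rem}

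\section{Long waves}\label{Sec.long}
In this section~$\Sigma$ is corrugated.
We first show that~\eqref{G} is the optimal gain
in the perturbation argument above.

\begin{lem}\label{Lem.G}
For $h\in\cR$ one has
$$
  G[h]=\sup_{w\in\cW}\big(2\Re b(w,h)-q[w]\big) \,,
$$
and~$G$ is a positive definite quadratic form on~$\cR$.
\end{lem}
\begin{proof}
The functional $b(\cdot,h)$ is bounded on~$\cW$ and vanishes on~$\cH$.
By Lemma~\ref{Lem.Hardy}, there is $v\in\cW$, depending linearly on~$h$,
such that $q(w,v)=b(w,h)$ for all $w\in\cW$.
The supremum equals $q[v]$, so it is a quadratic form in~$h$.
It is positive definite by~\eqref{variation} and Lemma~\ref{Lem.rigid},
because $\cR\subset\cH_0$.

Let $w\in\cV$ have bounded support.
For every~$B$ giving a finite integral in~\eqref{G},
we have $\langle\curl w,B\rangle=0$, and therefore
$$
  b(w,h)=\langle\curl w,\,i(e\times h-B)\rangle
  +\langle\divergence w,\,ih_3\rangle \,.
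$$
Such~$w$ are dense in~$\cW$,
so the Schwarz inequality yields $q[v]\leq G[h]$.

For the opposite inequality, put
$B:=e\times h+i\curl v$ and $p:=h_3+i\divergence v$.
Then $p\in L^2(M)$, and the equation for~$v$ reads
\begin{equation}\label{dual}
  \langle\curl w,B\rangle+\langle\divergence w,p\rangle=0
\end{equation}
for $w\in\cV$ of bounded support.
Take $w=\chi_\rho\nabla u$, with~$u$ as in~\eqref{Poisson}.
The function $|\nabla\chi_\rho|\,|\nabla u|$ is $O(r^{-3})$
and supported in $\{r\geq\rho\}$, so it tends to zero in $L^1\cap L^2$.
Since $B\in L^\infty+L^2$, we get $\langle f,p\rangle=0$
for every $f\in C_0^\infty(M)$.
Thus $p=0$, and~\eqref{dual} shows that $\curl B=0$.
Inserting this~$B$ in~\eqref{G} gives $G[h]\leq q[v]$.
\end{proof}

The term $\kappa^2\|\cdot\|^2$ in Lemma~\ref{Lem.Hodge}
is unbounded on~$\cW$.
We replace it by a bounded form by solving the exterior problem.
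For $F\in\cW$, let $F^\av$ be the average of~$F$ over $x_3\in\T$,
defined for $r\geq R$.
Let $\widehat F_j\in\C^3$, $j\in\Z$, be the Fourier coefficients
of its Cartesian components on the circle $r=R$,
with respect to the polar angle~$\vartheta$.
With the modified Bessel functions~$K_j$, define
$d_j(t):=t\,K_{|j|-1}(t)/K_{|j|}(t)$ and
$$
  D_\kappa[F]:=\kappa^2\int_{M_R}|F|^2\,dx
  +\kappa^2\int_{\{r>R\}}|F-F^\av|^2\,dx
  +2\pi\sum_{j\in\Z}d_j(\kappa R)\,|\widehat F_j|^2 \,.
$$
The recurrence relations and small-argument asymptotics
\cite[\S\S10.29--10.30]{NIST} give
$-tK_j'(t)/K_j(t)=|j|+d_j(t)$ and, as $t\to0$,
\begin{equation}\label{Bessel}
  d_0(t)\sim\frac{1}{\log(1/t)} \,, \quad
  d_{\pm1}(t)\sim t^2\log\frac1t \,, \quad
  d_j(t)\sim\frac{t^2}{2(|j|-1)} \ \mbox{ for } |j|\geq2 \,.
\end{equation}
In the last case the right-hand side is also an upper bound for all $t>0$.
By the trace theorem, the Wirtinger inequality in~$x_3$
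and Lemma~\ref{Lem.space}, it follows that
\begin{equation}\label{small}
  0\leq D_\kappa[F]\leq\delta(\kappa)\,\|F\|_\cW^2 \,,
  \qquad \delta(\kappa)\to0 \quad\mbox{as } \kappa\to0 \,.
\end{equation}

Let $\cU\subset\cW$ be the closed subspace of fields
which vanish in~$M_R$ and are independent of~$x_3$.
Let~$\cW_0$ be its orthogonal complement.
By~\eqref{interior} and density, $b(U,\cdot)=0$ for $U\in\cU$,
and~$\cW_0$ consists of the fields with
$$
  F^\av=\sum_{j\in\Z}\widehat F_j\,(R/r)^{|j|}\,\mathrm{e}^{ij\vartheta} \,.
$$
It contains~$\cH$, and we write $\cW_0=\cH\oplus\cY$ orthogonally.

\begin{lem}\label{Lem.exterior}
For $0<\kappa<k$, the index of $Q_k+D_\kappa$ on~$\cW_0$
equals $\ell+N(k,\kappa)$.
\end{lem}
\begin{proof}
Let $F\in\cV$ and let~$F^\circ$ be its projection on~$\cW_0$.
The two fields differ only in their averages for $r>R$.
We have $b[F]=b[F^\circ]$ and, by~\eqref{interior},
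$$
  q[F]-q[F^\circ]
  =\int_{\{r>R\}}|\nabla F^\av|^2\,dx'
  -2\pi\sum_{j\in\Z}|j|\,|\widehat F_j|^2 \,.
$$
Moreover,
$$
  \int_{\{r>R\}}\big(|\nabla F^\av|^2+\kappa^2|F^\av|^2\big)\,dx'
  \geq2\pi\sum_{j\in\Z}\big(|j|+d_j(\kappa R)\big)\,|\widehat F_j|^2 \,,
$$
with equality if
$F^\av=\sum_j\widehat F_j\,\mathrm{e}^{ij\vartheta}K_j(\kappa r)/K_j(\kappa R)$.
Hence
$$
  Q_k[F]+\kappa^2\|F\|^2\geq Q_k[F^\circ]+D_\kappa[F^\circ] \,.
$$
Every $F^\circ\in\cW_0$ comes from a field $F\in\cV$
for which equality holds, and this field depends linearly on~$F^\circ$.
The two forms therefore have the same index,
and Lemma~\ref{Lem.Hodge} applies.
\end{proof}

We extend~$G$ to the whole of~$\cH$ by
$$
  G[h]:=\sup_{w\in\cY}\big(2\Re b(w,h)-q[w]\big) \,.
$$
For $h\in\cR$ this agrees with Lemma~\ref{Lem.G},
because $b(\cdot,h)$ vanishes on $\cH\oplus\cU$,
and this subspace is $q$-orthogonal to~$\cY$.
The problem can now be reduced to the finite-dimensional forms
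$$
  S_\alpha:=k\,b-\alpha^{-1}k^2\,G+\alpha\,D_\kappa
  \qquad\mbox{on } \cH \,, \qquad \alpha>0 \,.
$$

\begin{Prop}\label{Prop.reduction}
For every $\eps\in(0,1)$ there is $k_\eps>0$ such that
$$
  \ind S_{1+\eps}\leq\ell+N(k,\kappa)\leq\ind S_{1-\eps}
  \qquad\mbox{whenever } 0<\kappa<k\leq k_\eps \,.
$$
\end{Prop}
\begin{proof}
Let $h\in\cH$ and $w\in\cY$. Since $D_\kappa\geq0$,
$$
  \big|D_\kappa[h+w]-D_\kappa[h]\big|
  \leq\eps\,D_\kappa[h]+2\eps^{-1}D_\kappa[w] \,.
$$
By Lemmas~\ref{Lem.space} and~\ref{Lem.Hardy} and by~\eqref{small},
we can choose~$k_\eps$ so that
$$
  k\,|b[w]|+2\eps^{-1}D_\kappa[w]\leq\eps\,q[w] \,.
$$
Then $T_{1-\eps}\leq Q_k+D_\kappa\leq T_{1+\eps}$ on~$\cW_0$, where
$$
  T_\alpha[h+w]:=\alpha\,q[w]+2k\Re b(w,h)+k\,b[h]+\alpha\,D_\kappa[h] \,.
$$
As~$q$ is coercive on~$\cY$, completing the square in~$w$
gives $\ind T_\alpha=\ind S_\alpha$.
We conclude by Lemma~\ref{Lem.exterior}.
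\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.count}]
We use Proposition~\ref{Prop.reduction} with $\eps=1/2$.
If $n\geq1$, then $\ind S_{1/2}\leq\dim\cH=m+2$.
If $n=0$, then $\dim\cH=m+3$,
but by~\eqref{bH} there is $h\in\cH$ with $b[h]>0$.
For small~$k$ and all~$\kappa$,
$$
  S_{1/2}[h]\geq k\,b[h]-2k^2G[h]>0 \,,
$$
so again $\ind S_{1/2}\leq m+2$.
In both cases $N(k,\kappa)\leq n+2$ for small~$k$ and all $\kappa\in(0,k)$.
Letting $\kappa\to0$ gives $N(k)\leq n+2$,
and Theorem~\ref{Thm.exist} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.asy}]
Note that $N(k,\kappa)$ is the number of indices~$j$ with $\kappa_j>\kappa$,
and that $0<\kappa_j<k$. Put $\Lambda:=\log(1/\kappa)$.

For $h\in\cH$, the average~$h^\av$ is the sum of~$a$,
of $\nu\,(x',0)/r^2$ and of angular modes with $|j|\geq2$.
Thus $\widehat h_0=a$ and
$|\widehat h_1|^2+|\widehat h_{-1}|^2=|\nu|^2/R^2$.
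By~\eqref{Bessel}, as $\kappa\to0$,
\begin{equation}\label{scales}
  D_\kappa[h]=\frac{2\pi+o(1)}{\Lambda}\,|a|^2
  +\big(2\pi+o(1)\big)\,\kappa^2\Lambda\,|\nu|^2
  +\kappa^2P_\kappa[h] \,.
\end{equation}
Here the $o(1)$ terms do not depend on~$h$,
and the forms~$P_\kappa$ converge on~$\cH$.
Their limit equals $\|h\|^2$ when $a=0$ and $\nu=0$.

\smallskip
\emph{The case $n\geq1$.}
Now $b=0$ on $\cH=\cR$, and~$G$ is positive definite.
Let $\lambda_1(\kappa)\leq\dots\leq\lambda_{m+2}(\kappa)$
be the eigenvalues of~$D_\kappa$ with respect to~$G$.
They are continuous in~$\kappa$,
and $\ind S_\alpha$ is the number of those satisfying
$\alpha^2\lambda_i(\kappa)<k^2$.
Apply the lower bound of Proposition~\ref{Prop.reduction} at $\kappa=\kappa_j$,
and the upper bound as $\kappa\uparrow\kappa_j$.
For $k\leq k_\eps$, this gives
$$
  (1+\eps)^{-2}k^2\leq\lambda_{\ell+j}(\kappa_j)\leq(1-\eps)^{-2}k^2 \,.
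$$
Hence
\begin{equation}\label{implicit}
  \lambda_{\ell+j}(\kappa_j)\sim k^2
  \qquad\mbox{as } k\to0 \,, \qquad 1\leq j\leq n+2 \,.
\end{equation}

We use an elementary consequence of the min-max principle.
Let $C\geq0$ be a form on a finite-dimensional space,
let $t\to+\infty$ and let $C'_t\to C'$.
Then the lowest $\dim\ker C$ eigenvalues of $tC+C'_t$
converge to those of~$C'$ restricted to $\ker C$.
By monotonicity, the same holds if~$tC$ is replaced by a sum of two such terms
and $\ker C$ by the intersection of their kernels.

Dividing~\eqref{scales} by~$\kappa^2$,
we obtain in the limit the form $\|h\|^2$ on $\{a=0,\,\nu=0\}$.
Dividing by $\kappa^2\Lambda$,
we obtain $2\pi|\nu|^2$ on $\{a=0\}$,
whose only non-zero eigenvalue with respect to~$G$ is $2\pi/g$.
Multiplying by~$\Lambda$, we obtain $2\pi|a|^2$ on~$\cH$,
whose non-zero eigenvalues are $2\pi/\gamma_1$ and $2\pi/\gamma_2$.
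Therefore
$$
  \lambda_i\sim\frac{\kappa^2}{\beta_i} \quad (i<m) \,, \qquad
  \lambda_m\sim\frac{2\pi\kappa^2\Lambda}{g} \,, \qquad
  \lambda_{m+j}\sim\frac{2\pi}{\gamma_j\Lambda} \quad (j=1,2) \,.
$$
Together with~\eqref{implicit}, this proves~\eqref{asy1} and~\eqref{asy3}.
It also gives $2\pi\kappa_n^2\log(1/\kappa_n)\sim gk^2$,
whence $\log\kappa_n\sim\log k$ and~\eqref{asy2} follows.

\smallskip
\emph{The case $n=0$.}
Fix $t>0$ different from $\gamma_1$ and~$\gamma_2$,
and put $\kappa:=\exp(-2\pi/(tk^2))$.
By~\eqref{scales}, as $k\to0$,
$$
  k^{-2}S_\alpha=k^{-1}b+\big(\alpha t\,|a|^2-\alpha^{-1}G\big)+o(1) \,.
$$
By~\eqref{bH}, the form~$b$ on~$\cH$ has one positive
and one negative direction,
and its kernel~$\cR$ has dimension $\ell+1$.
On~$\cR$, the eigenvalues of~$|a|^2$ with respect to~$G$
are $1/\gamma_1$, $1/\gamma_2$ and zero with multiplicity $\ell-1$.
For~$\alpha$ close to~$1$, the form in brackets
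is therefore non-degenerate on~$\cR$,
with index $\ell-1+\#\{j:\gamma_j>t\}$.

The block of $k^{-2}S_\alpha$ on a fixed complement of~$\cR$
has index one and an inverse of size $O(k)$.
Taking the Schur complement, we find
$\ind S_\alpha=\ell+\#\{j:\gamma_j>t\}$ for small~$k$.
Proposition~\ref{Prop.reduction}, with a sufficiently small~$\eps$,
now shows that for small~$k$
$$
  \kappa_j>\exp\Big(-\frac{2\pi}{tk^2}\Big)
  \qquad\Longleftrightarrow\qquad \gamma_j>t \,.
$$
Taking~$t$ arbitrarily close to~$\gamma_j$ on either side
proves~\eqref{asy3}.
\end{proof}

\begin{rem}[chains of spheres]
Let $n=0$ and let~$\Sigma$ be invariant under rotations about the axis.
The problem then splits according to the azimuthal number.
The space~$\mathscr{K}$ of Lemma~\ref{Lem.Hodge} lies in the sector~$0$,
while~$\cH_0$ contains a non-zero field in each of the sectors~$\pm1$.
Choosing a rotationally invariant~$\zeta$
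in the proof of Theorem~\ref{Thm.exist},
we obtain a guided mode in each of these two sectors for every~$k$.
By Theorem~\ref{Thm.count}, for $k\leq k_0$
there is no guided mode with any other azimuthal number.
In particular, the axisymmetric modes always have a cut-off.
\end{rem}

\end{document}
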